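\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\BLO}{\mathrm{BLO}}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp constants in the Jones factorization]{Sharp constants in the dyadic and martingale Jones factorization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constants in the Jones factorization $w=uv^{1-p}$ of dyadic $A_p$ weights, for every $1<p<\infty$, every value of the characteristic, and every dimension. The same bounds hold for an arbitrary filtration. There is no trade-off between the factors: the smallest $A_1$ bound that can be guaranteed for $u$ and the smallest that can be guaranteed for $v$ are achieved together. For $p=2$ and $[w]_{A_2}\le Q$, both equal $Q+\sqrt{Q^2-Q}$. As a limiting case, the best constant in the corresponding Coifman--Rochberg decomposition of $\BMO$ is $1$. The factors are built by an explicit rule, which is controlled by a pair of Bellman functions.
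\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
The subject of this paper is the structure of the weight classes $A_p$ introduced by Muckenhoupt \cite{M}. Write $\av wI$ for the average of $w$ over a cube $I\subset\R^d$ with sides parallel to the axes. For $1<p<\infty$ and $q=p/(p-1)$, put
$$
[w]_{A_p}=\sup_I\,\av wI\av{w^{1-q}}I^{p-1},\qquad [u]_{A_1}=\sup_I\frac{\av uI}{\inf_Iu}.
$$
Here and below, infima of functions are essential. A weight belongs to a class when its characteristic is finite. The definitions give $[uv^{1-p}]_{A_p}\le[u]_{A_1}[v]_{A_1}^{p-1}$. The converse, proved in \cite{J}, is one of the basic facts of weighted theory.

\begin{theorem*}[Jones]
Every $w\in A_p$ can be written as $w=uv^{1-p}$ with $u,v\in A_1$.
\end{theorem*}

Its additive counterpart \cite{CR} involves the cone $\BLO$ of functions $g$ for which $\sup_I(\av gI-\inf_Ig)$ is finite.

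\begin{theorem*}[Coifman, Rochberg]
Every $f\in\BMO$ can be written as $f=g-h$ with $g,h\in\BLO$.
\end{theorem*}

Both theorems have dyadic versions, and there are versions for martingales; see \cite{Var,Jaw}. Given that $[w]_{A_p}\le Q$, how small can $[u]_{A_1}$ and $[v]_{A_1}$ be made? The orders of magnitude are known at the two ends of the range. The iteration argument of Rubio de Francia \cite{RdF,CJR}, combined with Buckley's estimate for the maximal operator \cite{B}, gives $[u]_{A_1}\le CQ$ and $[v]_{A_1}\le CQ^{q-1}$; see, for instance, \cite[Theorem A.1]{GJOW}. Bounds obtained in this way contain the weighted norm of the maximal operator. That norm is known exactly in the dyadic case \cite{O}, but it does not tend to $1$ with $Q$. Using a different argument, Korey \cite{K} proved that for $Q=1+\ve$ both characteristics can be made $1+O(\sqrt\ve)$, and that the square root is the correct power. To our knowledge, the exact bounds have not been found for any $p$ and any $Q>1$.

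We determine them for dyadic weights in every dimension, and we show that they remain valid for all filtrations. We also find the best constant in the dyadic and martingale Coifman--Rochberg theorem, for the quadratic $\BMO$ norm. For the basis of all cubes our estimates lose a factor depending on the dimension, and we do not obtain exact constants there.

The answer comes from power weights. Computed over the intervals $(0,t)$, the $A_1$ characteristic of $\xi^{-\alpha}$, $0\le\alpha<1$, is $K=1/(1-\alpha)$, and its $A_p$ characteristic is
\begin{equation}\label{K}
Q=K\Big(1+\frac{1-1/K}{p-1}\Big)^{1-p}.
\end{equation}
Power weights are known to be extremal for the self-improvement of $A_p$ on an interval, by the work of Korenovskii \cite{Kor} and Vasyunin \cite{V}. Thus \eqref{K} is a natural obstruction for $u$, and the dual relation is one for $v$. Our main result says that there are no others, even when both factors are constrained at once.

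The proof uses the Bellman function method. As in \cite{V,SV}, the upper estimate comes from an induction on scales applied to an explicit concave function, and the examples have averages that move along tangents to the boundary of the domain. Here, however, the task is to construct two functions, and no functional of $w$ is given in advance. We therefore add two variables that we control ourselves, and we need two Bellman functions that are compatible with the same control.

\section{The Bellman setup}
Fix a probability space with $\sigma$-field $\F$ and an increasing family of sub-$\sigma$-fields $(\F_t)_{t\in T}$, where $T\subset[0,\infty)$ is countable and contains $0$. This covers discrete time and, through rational times, right-continuous martingales. No regularity of the filtration is assumed. We write $\E_t$ for the conditional expectation given $\F_t$. A \emph{weight} is an almost surely positive and finite random variable. For weights $w,u$ and integrable $f,g$, set
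\begin{gather*}
[w]_{A_p}=\sup_t\big\|\E_tw\,(\E_tw^{1-q})^{p-1}\big\|_\infty,\qquad [u]_{A_1}=\sup_t\big\|u^{-1}\E_tu\big\|_\infty,\\
\|f\|_{\BMO}=\sup_t\big\|\E_t(f-\E_tf)^2\big\|_\infty^{1/2},\qquad \|g\|_{\BLO}=\sup_t\big\|(\E_tg-g)_+\big\|_\infty.
\end{gather*}
For the dyadic filtration of $[0,1)^d$ these are the usual dyadic quantities.

If $[w]_{A_p}\le Q$, then by H\"older's inequality the point $(x,y)=(\E_tw,\E_tw^{1-q})$ lies in
$$
\Omega_Q=\{(x,y)\in(0,\infty)^2:\ 1\le xy^{p-1}\le Q\}.
$$
The two extra variables $a,b>0$ are lower bounds for the factors $u$ and $v$. They may increase with time but never decrease. We will keep the ratio
$$
z=z(x,y,a,b)=\frac{y\,a^q}{x\,b^p}
$$
in a fixed interval $[z_-,z_+]$, where $0<z_-\le1\le z_+$.

We call two $C^1$ functions $A,B$ of $(x,y,a,b)\in(0,\infty)^4$ a \emph{Bellman pair} on $\Omega_Q$ with constants $K,L$ if
\begin{enumerate}
\item[(B1)] $A$ and $B$ are concave in $(x,y)$ for fixed $a,b$,
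\end{enumerate}
and the following hold whenever $(x,y)\in\Omega_Q$:
\begin{enumerate}
\item[(B2)] $A,B\ge0$; if $z_-\le z\le z_+$, then $A\le Ka$ and $B\le Lb$;
\item[(B3)] $\partial_aA,\partial_aB\le0$ if $z\le z_-$, and $\partial_bA,\partial_bB\le0$ if $z\ge z_+$;
\item[(B4)] if $xy^{p-1}=1$, then $A\ge\max(a,xb^{p-1})$ and $B\ge\max(b,ya^{q-1})$.
\end{enumerate}
Although $\Omega_Q$ is not convex, (B1) asks for concavity on the whole quadrant. This is what allows arbitrary jumps.

\section{Main results}
The right-hand side of \eqref{K} increases strictly from $1$ to $\infty$ as $K$ runs over $[1,\infty)$. Let $K_p(Q)$ denote the unique solution $K\ge1$ of \eqref{K}.

\begin{theorem}\label{tA}
Let $1<p<\infty$ and $Q\ge1$. Every weight with $[w]_{A_p}\le Q$ has a factorization $w=uv^{1-p}$ in which
\begin{equation}\label{main}
[u]_{A_1}\le K_p(Q),\qquad [v]_{A_1}\le K_q(Q^{q-1}).
\end{equation}
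For the dyadic filtration of $[0,1)^d$, with any $d\ge1$, neither bound can be lowered, even if the other factor is only required to belong to $A_1$.
\end{theorem}

For $p=2$ both constants equal $Q+\sqrt{Q^2-Q}$. In general $K_p(Q)\le eQ$, and
$$
K_p(Q)\sim q^{p-1}Q\quad(Q\to\infty),\qquad K_p(1+\ve)=1+\sqrt{2\ve/q}+O(\ve)\quad(\ve\to0).
$$

\begin{theorem}\label{tB}
Every integrable $f$ with $\|f\|_{\BMO}<\infty$ can be written as $f=g-h$ with
$$
\|g\|_{\BLO}\le\|f\|_{\BMO},\qquad \|h\|_{\BLO}\le\|f\|_{\BMO}.
$$
For the dyadic filtration of $[0,1)^d$, the constant $1$ cannot be lowered in either inequality, even if the other term is only required to belong to $\BLO$.
\end{theorem}

Theorem \ref{tA} has the following Euclidean consequence. Part (b) contains both the linear bound and Korey's bound, with a constant independent of $p$.

\begin{corollary}\label{cor}
Let $w$ be a weight on $\R^d$, and let $K=K_p(Q)$, $L=K_q(Q^{q-1})$.
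\begin{enumerate}
\item[(a)] If the dyadic $A_p$ characteristic of $w$ is at most $Q$, then $w=uv^{1-p}$, where the dyadic $A_1$ characteristics of $u$ and $v$ are at most $K$ and $L$. Both bounds are sharp.
\item[(b)] If the $A_p$ characteristic of $w$ over all cubes is at most $Q$, then $w=uv^{1-p}$, where the $A_1$ characteristics of $u$ and $v$ over all cubes are at most $1+C_d(K-1)$ and $1+C_d(L-1)$. Here $C_d$ depends only on $d$.
\end{enumerate}
\end{corollary}

All the upper bounds rest on one explicit Bellman pair. Let $Q>1$ and
$$
\Gamma_p(t)=\frac1q\,t^{-1/p}+\frac1p\,t^{1/q},\qquad \Gamma_q(t)=\Gamma_p(1/t)=\frac1p\,t^{-1/q}+\frac1q\,t^{1/p}.
$$
Each of these functions decreases from $\infty$ to $1$ on $(0,1]$ and increases to $\infty$ on $[1,\infty)$. Define $m,\ell\in(0,1)$ by
$$
\Gamma_p(m)=\Gamma_q(\ell)=Q^{1/p},
$$
and put
$$
\eta=\frac1q+\frac mp,\qquad \zeta=\frac1p+\frac\ell q,\qquad s=\frac{1-\eta^p}{1-m},\qquad \tau=\frac{1-\zeta^q}{1-\ell}.
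$$

\begin{theorem}\label{tP}
Let $\rho=x^{1/p}y^{1/q}$, $z_-=ms^{-q}$, and $z_+=\tau^p/\ell$. The functions
\begin{align*}
A&=a\Big[1+\frac p{1-m}\Big(\rho\,\Gamma_q\big(\min(s^qz,1)\big)-1\Big)\Big],\\
B&=b\Big[1+\frac q{1-\ell}\Big(\rho\,\Gamma_p\big(\min(\tau^p/z,1)\big)-1\Big)\Big]
\end{align*}
form a Bellman pair on $\Omega_Q$ with constants $K=K_p(Q)$ and $L=K_q(Q^{q-1})$.
\end{theorem}

Theorems \ref{tA} and \ref{tP} are proved in Section \ref{sA}, Theorem \ref{tB} in Section \ref{sB}, and Corollary \ref{cor} in Section \ref{sE}.

\section{The $A_p$ case}\label{sA}
If $Q=1$, then $w$ is $\F_0$-measurable, by the case of equality in H\"older's inequality, and we take $u=w$, $v=1$. Let $Q>1$. Theorem \ref{tA} follows from Theorem \ref{tP} and the next two lemmas. We begin with sharpness.

\begin{lemma}\label{lsharp}
Consider the dyadic filtration of $[0,1)^d$, and let $1\le K'<K_p(Q)$. There is a weight with $[w]_{A_p}\le Q$ such that $[u]_{A_1}>K'$ whenever $w=uv^{1-p}$ and $v\in A_1$. The analogous statement holds for the factor $v$ and the constant $K_q(Q^{q-1})$.
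\end{lemma}

\begin{proof}
Fix $N\ge1$ and put $\gamma=1-2^{-Nd}$. Starting with $S_0=[0,1)^d$, we define sets $S_k$, each a union of dyadic cubes of side $2^{-Nk}$. To obtain $S_{k+1}$, remove from each of these cubes one dyadic subcube of side $2^{-N(k+1)}$. Then $|S_k|=\gamma^k$. Let $\nu=k$ on $S_k\setminus S_{k+1}$. For $N=d=1$ this is, up to normalization, the dyadic staircase of \cite{SV}; we will let $N\to\infty$.

Let $I$ be a dyadic cube with side in $(2^{-N(k+1)},2^{-Nk}]$. If $I\not\subset S_k$, then $\nu$ is constant on $I$. Otherwise, for some $\theta\in[0,1]$,
\begin{equation}\label{law}
\text{the law of $\nu-k$ on $I$ is }\ (1-\theta)\delta_0+\theta\mu,
\end{equation}
where $\mu$ is the law of $1+\nu$ on $[0,1)^d$.

Choose $\alpha$ with $K'<1/(1-\alpha)<K_p(Q)$, and let $w=\gamma^{-\alpha\nu}$. For $\beta<1$,
$$
\int\gamma^{-\beta j}\,d\mu(j)=\frac{(1-\gamma)\gamma^{-\beta}}{1-\gamma^{1-\beta}}\longrightarrow\frac1{1-\beta}\qquad(N\to\infty).
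$$
Using this with $\beta=\alpha$ and $\beta=-\alpha/(p-1)$, we get from \eqref{law}
$$
\limsup_{N\to\infty}\,[w]_{A_p}\le\max_{0\le\theta\le1}\Big(1+\frac{\theta\alpha}{1-\alpha}\Big)\Big(1-\frac{\theta\alpha}{p-1+\alpha}\Big)^{p-1}.
$$
The logarithm of this product is concave in $\theta$, and its derivative at $\theta=1$ is $\alpha-\alpha=0$. The maximum is therefore the right-hand side of \eqref{K} at $K=1/(1-\alpha)$, which is less than $Q$. Hence $[w]_{A_p}\le Q$ for large $N$.

Suppose that $w=uv^{1-p}$ with $u,v\in A_1$. Then $u$ is integrable and $v$ is bounded away from $0$. So $u\ge cw$ for some $c>0$, and
$$
\int_{S_k}u\ge c\,\gamma^{(1-\alpha)k}.
$$
On each cube $J\subset S_k$ of side $2^{-Nk}$ we have $u\ge\av uJ/[u]_{A_1}$, and $|J\setminus S_{k+1}|=(1-\gamma)|J|$. Summing over these cubes gives
$$
\int_{S_{k+1}}u\le\Big(1-\frac{1-\gamma}{[u]_{A_1}}\Big)\int_{S_k}u.
$$
Comparing the two rates of decay, we find $[u]_{A_1}\ge(1-\gamma)/(1-\gamma^{1-\alpha})$. This tends to $1/(1-\alpha)$, so it exceeds $K'$ for large $N$.

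The statement for $v$ follows by exchanging $p$ and $q$. Indeed, $w=uv^{1-p}$ is equivalent to $w^{1-q}=vu^{1-q}$, and $[w^{1-q}]_{A_q}=[w]_{A_p}^{q-1}$.
\end{proof}

\begin{lemma}\label{lind}
Suppose there is a Bellman pair on $\Omega_Q$ with constants $K,L$. Then every weight with $[w]_{A_p}\le Q$ has a factorization $w=uv^{1-p}$ with $[u]_{A_1}\le K$, $[v]_{A_1}\le L$, and $\E_0v=1$.
\end{lemma}

\begin{proof}
Assume first that $T$ is finite. After relabeling, and appending $\F$ as the last $\sigma$-field, we have a filtration $\F_0\subset\dots\subset\F_N=\F$. Put $x_n=\E_nw$ and $y_n=\E_nw^{1-q}$. Then $(x_n,y_n)\in\Omega_Q$ for all $n$, and $(x_N,y_N)=(w,w^{1-q})$.

Let $a_0=x_0^{1/q}$ and $b_0=y_0^{1/p}$, so that $z(x_0,y_0,a_0,b_0)=1$. For $n\ge1$ let $\hat z_n=z(x_n,y_n,a_{n-1},b_{n-1})$ and
\begin{equation}\label{rule}
a_n=a_{n-1}\max\Big(1,\frac{z_-}{\hat z_n}\Big)^{1/q},\qquad b_n=b_{n-1}\max\Big(1,\frac{\hat z_n}{z_+}\Big)^{1/p}.
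\end{equation}
Thus, when $z$ leaves $[z_-,z_+]$, one of the variables $a,b$ is raised just enough to bring it back. In logarithmic coordinates this is the play operator of hysteresis theory \cite{KP}. The sequences $a_n,b_n$ are adapted and nondecreasing, and $z(x_n,y_n,a_n,b_n)\in[z_-,z_+]$.

Write $A_n=A(x_n,y_n,a_n,b_n)$. While $a$ is being raised we have $z\le z_-$, and while $b$ is being raised we have $z\ge z_+$. By (B3) and then (B1),
$$
A_n\le A(x_n,y_n,a_{n-1},b_{n-1})\le A_{n-1}+\partial_xA\cdot(x_n-x_{n-1})+\partial_yA\cdot(y_n-y_{n-1}),
$$
with the derivatives taken at $(x_{n-1},y_{n-1},a_{n-1},b_{n-1})$. They are finite and $\F_{n-1}$-measurable, so $\E_{n-1}A_n\le A_{n-1}$. The same argument applies to $B$.

Now define
$$
u=\max\big(a_N,\,wb_N^{p-1}\big),\qquad v=\max\big(b_N,\,w^{1-q}a_N^{q-1}\big).
$$
Since $(p-1)(q-1)=1$, we have $wv^{p-1}=u$. By (B4) and (B2), for every $n$,
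$$
\E_nu\le\E_nA_N\le A_n\le Ka_n\le Ka_N\le Ku.
$$
In the same way $\E_nv\le Lv$. Dividing $v$ by $\E_0v$ and $u$ by $(\E_0v)^{p-1}$ preserves these relations and gives $\E_0v=1$.

For general $T$, choose finite sets $T_k\ni0$ increasing to $T$, and let $u_k,v_k$ be the normalized factors for $T_k$. Put $u=\liminf u_k$ and $v=\liminf v_k$. Then $u=wv^{p-1}$. We have $v\ge1/L$, and $\E_0v\le1$ by Fatou's lemma, so $u$ and $v$ are weights. For $t\in T$, Fatou's lemma also gives
$$
\E_tu\le\liminf\E_tu_k\le K\liminf u_k=Ku,
$$
and likewise $\E_tv\le Lv$. We finish by normalizing once more.
\end{proof}

The function $A$ is designed for $u$ and the function $B$ for $v$. The next inequality guarantees that a move made for the sake of one does no harm to the other. We prove it after deriving Theorem \ref{tP}.

\begin{lemma}\label{lnum}
For all $1<p<\infty$ and $Q>1$ we have $s^q\tau^p\ge\max(m,\ell)$.
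\end{lemma}

\begin{proof}[Proof of Theorem \ref{tP}]
The substitution
$$
(p,Q,x,a,m,\eta,s)\longleftrightarrow(q,Q^{q-1},y,b,\ell,\zeta,\tau)
$$
preserves $\rho$ and $Q^{1/p}$, sends $z$ to $1/z$ and $z_\pm$ to $1/z_\mp$, and exchanges $A$ and $B$. So it suffices to check the assertions about $A$. Note that $\Omega_Q$ is the set where $1\le\rho\le Q^{1/p}$.

The definitions of $m$ and $\eta$ give
\begin{equation}\label{eta}
\eta^p=Qm,\qquad p\eta=p-1+m.
\end{equation}
For $K=\eta/m>1$ we get $1+\frac{1-1/K}{p-1}=1+\frac{1-m}{p\eta}=\frac1\eta$ and $K\eta^{p-1}=Q$. Hence
\begin{equation}\label{Km}
K_p(Q)=\eta/m.
\end{equation}
Since $m<\eta^p<1$, we have $0<s<1$, and similarly $0<\tau<1$. Together with Lemma \ref{lnum}, this yields
\begin{equation}\label{order}
z_-\le\tau^p<1<s^{-q}\le z_+.
\end{equation}
It is convenient to use the variables
$$
X=\frac{xb^{p-1}}a=\rho z^{-1/q},\qquad Y=\frac{ya^{q-1}}b=\rho z^{1/p}.
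$$
For every $\kappa>0$,
\begin{equation}\label{lin}
p\rho\,\Gamma_q(\kappa s^qz)=\kappa^{-1/q}s^{-1}X+(p-1)\kappa^{1/p}s^{q-1}Y.
\end{equation}

\emph{Property} (B1). We have $\Gamma_q(\min(t,1))=\min_{0<\kappa\le1}\Gamma_q(\kappa t)$. By \eqref{lin}, $A$ is a minimum of affine functions of $(x,y)$, so it is concave. It is $C^1$ because $\Gamma_q'(1)=0$.

\emph{Property} (B2). Since $\rho\ge1$ and $\Gamma_q\ge1$, we have $A\ge a$. If $z\ge z_-$, then $\min(s^qz,1)\in[m,1]$, and by \eqref{eta}
$$
p\rho\,\Gamma_q\big(\min(s^qz,1)\big)\le pQ^{1/p}\Gamma_q(m)=\frac\eta m+(p-1)\eta.
$$
Using \eqref{eta} again, and then \eqref{Km}, we obtain
$$
\frac Aa\le\frac{1-m-p+\eta/m+(p-1)\eta}{1-m}=\frac{\eta/m-\eta}{1-m}=K_p(Q).
$$

\emph{Property} (B3). If $z\ge z_+$, then $s^qz\ge1$ by \eqref{order}. In that region $A$ does not depend on $b$, so $\partial_bA=0$. If $z\le z_-$, then $s^qz\le m<1$, and \eqref{lin} gives
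$$
A=a+\frac{s^{-1}aX+(p-1)s^{q-1}aY-pa}{1-m}.
$$
Here $aX$ does not depend on $a$, while $aY$ is proportional to $a^q$. As $(p-1)q=p$,
$$
\partial_aA=1+\frac{p\,(s^{q-1}Y-1)}{1-m}=\frac{p\,(s^{q-1}Y-\eta)}{1-m}.
$$
This is nonpositive, because $s^{q-1}Y=\rho\,(s^qz)^{1/p}\le(Qm)^{1/p}=\eta$.

\emph{Property} (B4). Let $\rho=1$. We already know that $A\ge a$, and we must show that $A\ge aX$. Put $r=(s^qz)^{1/p}$, so that $X=sr^{1-p}$. If $r\ge1$, then $X<1$ and we are done. If $r<1$, then
\begin{align*}
(1-m)\,r^{p-1}\Big(\frac Aa-X\Big)&=(1-m-p)r^{p-1}+1+(p-1)r^p-(1-m)s\\
&=\eta^p+(p-1)r^p-p\eta r^{p-1},
\end{align*}
which is nonnegative by the inequality of arithmetic and geometric means.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lnum}]
By symmetry we may assume $p\ge2\ge q$. We show that $m\le\ell$, $\tau^p\ge\sqrt\ell$, and $s^q\ge\sqrt\ell$.

Since $(\sinh t)/t$ increases for $t>0$,
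$$
\Gamma_p(e^t)-\Gamma_p(e^{-t})=\frac2p\sinh\frac tq-\frac2q\sinh\frac tp\ge0\qquad(t>0).
$$
Thus $\Gamma_p(1/m)\ge\Gamma_p(m)=\Gamma_p(1/\ell)$, and so $m\le\ell$.

Next, $s$ and $\tau$ are averages:
$$
s=\frac1{1-m}\int_m^1\Big(\frac1q+\frac tp\Big)^{p-1}dt,\qquad \tau=\frac1{1-\ell}\int_\ell^1\Big(\frac1p+\frac tq\Big)^{q-1}dt.
$$
The second integrand is at least $t^{1/p}$, which is concave. Hence $\tau\ge\frac12(1+\ell^{1/p})\ge\ell^{1/(2p)}$, that is, $\tau^p\ge\sqrt\ell$.

The first integrand is convex. With $\lambda=1-m$, the inequalities of Jensen and Bernoulli give
$$
s^q\ge\Big(1-\frac\lambda{2p}\Big)^p\ge\Big(1-\frac\lambda4\Big)^2.
$$
It remains to prove that $\ell\le(1-\lambda/4)^4$. We have $pq\,\Gamma_p'(t)=t^{-1/p}(t-1)/t$, so the equality $\Gamma_p(m)=\Gamma_p(1/\ell)$ reads
$$
\int_m^1t^{-1/p}\,\frac{1-t}t\,dt=\int_1^{1/\ell}t^{-1/p}\,\frac{t-1}t\,dt.
$$
Dropping the factor $t^{-1/p}$ decreases the left side and increases the right. Therefore $\Lambda(1-\lambda)\le\Lambda(1/\ell)$, where $\Lambda(t)=t-1-\log t$. As $\Lambda$ increases on $[1,\infty)$, it is enough to verify that
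$$
\Lambda\big((1-\lambda/4)^{-4}\big)\le\Lambda(1-\lambda)\qquad\text{for all }0\le\lambda<1.
$$
Both sides vanish at $0$. Their derivatives are
$$
\frac{(1-\lambda/4)^{-4}-1}{1-\lambda/4}\qquad\text{and}\qquad\frac\lambda{1-\lambda},
$$
and the first is at most the second exactly when $(1-\lambda^2/4)(1-\lambda/4)^4\ge1-\lambda$. This holds because
\[
\Big(1-\frac{\lambda^2}4\Big)\Big(1-\frac\lambda4\Big)^4\ge\Big(1-\frac\lambda4\Big)^4-\frac{\lambda^2}4\ge1-\lambda+\frac{\lambda^2}8-\frac{\lambda^3}{16}\ge1-\lambda.\qedhere
\]
\end{proof}

\subsection{How to find the Bellman functions}
This explanation is informal and is not used in the proofs. For the weights of Lemma \ref{lsharp}, in the limit $N\to\infty$, the averages move along tangents to the upper boundary of $\Omega_Q$. In the coordinates $(X,Y)$, such a tangent runs from a point $(s,s^{1-q})$ of the lower boundary to the point of tangency $(Ks,\eta s^{1-q})$. If nothing is to be lost in Lemma \ref{lind}, then $A/a$ should be affine on this segment and should equal $1$ at its lower end. The simplest choice is a function that is affine everywhere and whose minimum over the lower boundary is attained at that end:
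$$
A=a\big[1+c\,\big(s^{-1}X+(p-1)s^{q-1}Y-p\big)\big].
$$
The variable $a$ should be raised at the point of tangency, which gives $z_-=ms^{-q}$. Raising it should cost nothing, and the equation $\partial_aA=0$ gives $c=1/(1-m)$. Condition (B4) then bounds $s$ from above, and we take the largest admissible value.

This affine function may exceed $Ka$ at the other end of $[z_-,z_+]$. Replacing it by its minimum over all larger values of $b$ removes that defect, preserves concavity, and produces the formula in Theorem \ref{tP}.

\section{The BMO case}\label{sB}
\begin{proof}[Proof of Theorem \ref{tB}]
Again we start with sharpness. Take $\gamma$, $S_k$, $\nu$ from the proof of Lemma \ref{lsharp}, and let $f=(1-\gamma)\nu$. The variable $(1-\gamma)(1+\nu)$ has mean $1$ and second moment $1+\gamma$. By \eqref{law},
$$
\|f\|_{\BMO}^2\le\max_{0\le\theta\le1}\big(\theta(1+\gamma)-\theta^2\big)\le1.
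$$
Suppose that $f=g-h$ with $g,h\in\BLO$, and let $G_k$ be the average of $g$ over $S_k$. The function $h$ is bounded below, so $G_k\ge(1-\gamma)k-C$. On each dyadic cube $J\subset S_k$ of side $2^{-Nk}$ we have $g\ge\av gJ-\|g\|_{\BLO}$. Consequently
$$
G_k\ge\gamma G_{k+1}+(1-\gamma)\big(G_k-\|g\|_{\BLO}\big),
$$
that is, $G_{k+1}-G_k\le\frac{1-\gamma}\gamma\|g\|_{\BLO}$. It follows that $\|g\|_{\BLO}\ge\gamma$, and $\gamma$ is arbitrarily close to $1$. For the term $h$, use $-f$.

Now let the filtration be arbitrary and $\ve=\|f\|_{\BMO}$. The truncations $f_k=\max(-k,\min(f,k))$ satisfy $\|f_k\|_{\BMO}\le\ve$, since a $1$-Lipschitz map does not increase conditional variance. Put $\delta=k^{-2}$. By Taylor's formula,
$$
\E_te^{\pm\delta(f_k-\E_tf_k)}\le1+\tfrac12\delta^2\ve^2e^{2/k}.
$$
Hence $[e^{\delta f_k}]_{A_2}\le Q_k$, where $Q_k=(1+\frac12\delta^2\ve^2e^{2/k})^2$. Since $K_2(Q)=Q+\sqrt{Q^2-Q}$, the numbers $\ve_k=\delta^{-1}\log K_2(Q_k)$ tend to $\ve$.

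Use Theorem \ref{tA} to write $e^{\delta f_k}=u_k/v_k$, with $\E_0v_k=1$. The weight $v_k$ is integrable and bounded away from $0$, so $h_k=\delta^{-1}(\log v_k-\E_0\log v_k)$ is integrable. Jensen's inequality and \eqref{main} give
$$
\E_th_k\le h_k+\ve_k,\qquad \E_t(f_k+h_k)\le f_k+h_k+\ve_k.
$$
In particular, $h_k\ge-\ve_k$, because $\E_0h_k=0$. Let $h=\liminf h_k$ and $g=f+h$. By Fatou's lemma, $h$ is integrable and $\E_th\le h+\ve$. Finally, $f_k\to f$ and $\E_tf_k\to\E_tf$ almost surely, so
\[
\E_tg\le\liminf\E_t(f_k+h_k)\le g+\ve.\qedhere
\]
\end{proof}

\section{The Euclidean case}\label{sE}
\begin{proof}[Proof of Corollary \ref{cor}]
Call a cube admissible if it is dyadic, in case (a), or arbitrary, in case (b). It suffices to factor $w$, with the stated bounds, on each member of an increasing sequence of admissible cubes $P_N$ that exhausts an orthant in case (a), or $\R^d$ in case (b). To see this, let $u_N,v_N$ be such factors, and let $L'$ be the bound for $v_N$. Normalize so that $\av{v_N}{P_1}=1$. For $N\ge k$,
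$$
\av{v_N}{P_k}\le L'\inf_{P_k}v_N\le L',\qquad \inf_{P_k}v_N\ge\frac{\av{v_N}{P_k}}{L'}\ge\frac{|P_1|}{L'|P_k|}.
$$
So $\liminf v_N$ is positive and finite almost everywhere, and we pass to the lower limit as in Lemma \ref{lind}.

Part (a) now follows from Theorem \ref{tA}. For its sharpness, extend the weights of Lemma \ref{lsharp} periodically.

For part (b) we average over translations of the dyadic grid, a device that goes back to \cite{J,GJ}; see also \cite{K,PWX}. Let $P_N=[-2^N,2^N)^d$, and let $\omega$ be uniformly distributed in $[0,2^N)^d$. The cube $\omega+P_{N+1}$ contains $P_N$, and repeated bisection of it produces a tree of cubes $\mathcal D_\omega$. Apply Theorem \ref{tA} to the function $(\omega,\xi)\mapsto w(\omega+\xi)$ on $[0,2^N)^d\times P_{N+1}$, with the filtration generated by $\omega$ and by the successive bisections of $P_{N+1}$. This gives jointly measurable factors $u^\omega,v^\omega$ of $w$ on $\omega+P_{N+1}$. Their $A_1$ characteristics over $\mathcal D_\omega$ are at most $K$ and $L$, and we may assume that $v^\omega$ has average $1$. On $P_N$ set
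$$
u=\exp\E_\omega\log u^\omega,\qquad v=\exp\E_\omega\log v^\omega.
$$
Then $1/L\le v\le\E_\omega v^\omega<\infty$ almost everywhere, and $w=uv^{1-p}$.

For $J\in\mathcal D_\omega$ and measurable $S\subset J$,
\begin{equation}\label{sub}
\int_Su^\omega\le\int_Ju^\omega-|J\setminus S|\inf_Ju^\omega\le\big(|S|+(K-1)|J|\big)\inf_Ju^\omega.
\end{equation}
Fix a cube $I\subset P_N$ with side in $(2^{k-1},2^k]$. Let $J$ be the smallest cube of $\mathcal D_\omega$ containing $I$, and let $2^{k+j}$ be its side, so that $j=j(\omega)\ge0$. If $i\ge0$ and $k+i\le N$, the grid of side $2^{k+i}$ is uniformly shifted, and the probability that $j>i$ is at most $d2^{-i}$. Also $k+j\le N+2$. Hence $\E_\omega(j+1)\le2d+2$.

We claim that
\begin{equation}\label{two}
\av{u^\omega}I\le\min\Big(2^{d(j+1)}K,\ \big(1+4^d(K-1)\big)^{j+1}\Big)\inf_Iu^\omega.
\end{equation}
The first bound is \eqref{sub} with $S=I$. For the second, \eqref{sub} shows that the infimum of $u^\omega$ over a cube of $\mathcal D_\omega$ is at most $1+2^d(K-1)$ times its infimum over the parent. Cover $I$ by at most $2^d$ subcubes $J'\in\mathcal D_\omega$ of $J$ with side $2^k$. Each satisfies $|J'|\le2^d|I|$ and $\inf_{J'}u^\omega\le(1+2^d(K-1))^j\inf_Iu^\omega$. Applying \eqref{sub} to $I\cap J'\subset J'$ and summing proves \eqref{two}.

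By H\"older's inequality, $\av uI\le\exp\E_\omega\log\av{u^\omega}I$. Therefore
$$
\av uI\le\min\Big(2^{d(2d+2)}K,\ \big(1+4^d(K-1)\big)^{2d+2}\Big)\inf_Iu.
$$
The minimum is at most $1+C_d(K-1)$: use the first term when $K\ge2$ and the second when $K\le2$. The estimate for $v$ is identical.
\end{proof}

\section{Conclusion}
For dyadic weights, the pairs of $A_1$ bounds that can be guaranteed in the Jones factorization form a quadrant with vertex $(K_p(Q),K_q(Q^{q-1}))$. The vertex does not depend on the dimension, and it does not move when all filtrations are allowed. For a finite filtration, the rule \eqref{rule} produces factors with these bounds in a single pass through the scales. Two questions are left open.

\medskip
1. What are the exact constants for the basis of all cubes?

\medskip
Corollary \ref{cor}(b) does not settle this, even for $d=1$. The rule \eqref{rule} needs the sets containing a given point to be totally ordered, and the averaging in Section \ref{sE} is not lossless.

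\medskip
2. Are power weights the only obstruction for dyadic rectangles?

\medskip
There the same factors must satisfy the $A_1$ condition along many filtrations at once, and we do not know a rule for $a$ and $b$ that serves all of them.

\begin{thebibliography}{99}

\bibitem{B} S.~M.~Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. \textbf{340} (1993), 253--272.

\bibitem{CJR} R.~R.~Coifman, P.~W.~Jones, and J.~L.~Rubio de Francia, \emph{Constructive decomposition of BMO functions and factorization of $A_p$ weights}, Proc. Amer. Math. Soc. \textbf{87} (1983), 675--676.

\bibitem{CR} R.~R.~Coifman and R.~Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. \textbf{79} (1980), 249--254.

\bibitem{GJOW} T.~Ga{\l}\c{a}zka, Y.~Jiao, A.~Os\c{e}kowski, and L.~Wu, \emph{The sharp weighted maximal inequalities for noncommutative martingales}, arXiv:2211.09358.

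\bibitem{GJ} J.~B.~Garnett and P.~W.~Jones, \emph{BMO from dyadic BMO}, Pacific J. Math. \textbf{99} (1982), 351--371.

\bibitem{Jaw} B.~Jawerth, \emph{Weighted inequalities for maximal operators: linearization, localization and factorization}, Amer. J. Math. \textbf{108} (1986), 361--414.

\bibitem{J} P.~W.~Jones, \emph{Factorization of $A_p$ weights}, Ann. of Math. (2) \textbf{111} (1980), 511--530.

\bibitem{Kor} A.~A.~Korenovskii, \emph{The exact continuation of a reverse H\"older inequality and Muckenhoupt's conditions}, Math. Notes \textbf{52} (1992), 1192--1201.

\bibitem{K} M.~B.~Korey, \emph{Optimal factorization of Muckenhoupt weights}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5251--5262.

\bibitem{KP} M.~A.~Krasnosel'skii and A.~V.~Pokrovskii, \emph{Systems with Hysteresis}, Springer, Berlin, 1989.

\bibitem{M} B.~Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

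\bibitem{O} A.~Os\c{e}kowski, \emph{Best constants in Muckenhoupt's inequality}, Ann. Acad. Sci. Fenn. Math. \textbf{42} (2017), 889--904.

\bibitem{PWX} J.~Pipher, L.~A.~Ward, and X.~Xiao, \emph{Geometric-arithmetic averaging of dyadic weights}, Rev. Mat. Iberoam. \textbf{27} (2011), 953--976.

\bibitem{RdF} J.~L.~Rubio de Francia, \emph{Factorization and extrapolation of weights}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 393--395.

\bibitem{SV} L.~Slavin and V.~Vasyunin, \emph{Sharp results in the integral-form John--Nirenberg inequality}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4135--4169.

\bibitem{Var} N.~Th.~Varopoulos, \emph{A probabilistic proof of the Garnett--Jones theorem on BMO}, Pacific J. Math. \textbf{90} (1980), 201--221.

\bibitem{V} V.~Vasyunin, \emph{The sharp constant in the reverse H\"older inequality for Muckenhoupt weights}, St. Petersburg Math. J. \textbf{15} (2004), 49--79.

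\end{thebibliography}

\end{document}
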